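# Constant-Delay Dynamic Similarity Joins in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We maintain two point sets under insertions and deletions so that, on request, their close pairs can be listed without repetition. In high-dimensional Euclidean space, Agarwal, Hu, Sintos and Yang (ICALP 2021) obtain update time and delay about $dn^{8/c^2}$ for approximation factors $c>2$.

For every $c>1$ we obtain **constant delay** with update time $O(d\log n+n^{\sigma+\varepsilon})$, where
$$\sigma=\frac{2c^2-1}{2c^4-2c^2+1}<1.$$
We also give a trade-off at whose other end the update and delay exponents both equal $1/(2c^2-1)$, the data-dependent hashing exponent for finding a single near neighbor.

For exact Euclidean joins in fixed dimension we obtain constant delay and polynomially faster updates. In the plane, the update time drops from $\tilde O(n^{2/3})$ to polylogarithmic.

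## 1. Introduction

Let $A,B\subset\mathbb R^d$ be dynamic sets of total size $n$, and fix a threshold $r>0$. A *$c$-approximate enumeration* lists, without repetition, every pair in $A\times B$ at distance at most $r$, and no pair at distance greater than $cr$. The case $c=1$ is *exact*. The *delay* is the largest time before the first output, between two outputs, or after the last output.

### 1.1 Previous results

The best bounds I know for the following settings are those of Agarwal, Hu, Sintos and Yang [1].

**High dimension.** Their main structure may report pairs at distance $2(1+\varepsilon)r$, so it needs $c>2$. Written in terms of $c$, and ignoring factors $dn^{o(1)}$, their (update, delay) exponents are:

- for $\ell_2$: $(8/c^2,\,8/c^2)$ or $(4/c^2,\,12/c^2)$, with space exponent $1+4/c^2$;
- for $\ell_1$ and Hamming distance: $(4/c,\,4/c)$ or $(2/c,\,6/c)$, with space exponent $1+2/c$;
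- for Hamming distance and $c>4$: also $(2/(c-2),\,2/(c-2))$.

**Exact joins in fixed dimension.** With near-linear space, their update time and delay are $\tilde O(n^{1-1/(d+1)})$ for $\ell_2$, and polylogarithmic for $\ell_1$ and $\ell_\infty$.

**Related search problems.** For $\ell_p$ with $1\le p\le2$, put $a=1-c^{-p}$. Data-dependent hashing finds one approximate near neighbor with balanced exponent $1/(2c^p-1)$ [4, 5]. Reporting all near neighbors is harder, because a close point is found in many buckets. Ahle, Aumüller and Pagh [3] report $k$ points in time $O(k(n/k)^{\rho_{\rm LSH}})$, where $\rho_{\rm LSH}$ is the exponent of the hash family, and improve this in some regimes by multi-probing. Aumüller et al. [6] observe that the linear-space end of the space–time trade-off avoids duplicates. Even with data-dependent hashing, the query exponent at that end is $1-a^2$ [4].

### 1.2 New results

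**Theorem 1 (any dimension).** Fix $p\in[1,2]$, $c>1$ and $\varepsilon>0$. Put
$$a=1-c^{-p},\qquad \rho=\frac{1-a}{1+a}=\frac1{2c^p-1},\qquad \sigma=\frac{1-a^2}{1+a^2}=\frac{2\rho}{1+\rho^2}.$$
There are randomized structures for $c$-approximate enumeration in $\ell_p^d$ with the following bounds.

**(a)** Delay $O(1)$, amortized update time $O(d\log n+n^{\sigma+\varepsilon})$, and space $O(dn+n^{1+\sigma+\varepsilon})$.

**(b)** For any fixed $b\in[a,1]$: delay $O(n^{\delta+\varepsilon})$, amortized update time $O(d\log n+n^{u+\varepsilon})$, and space $O(dn+n^{1+u+\varepsilon})$, where
$$\delta=\frac{2(b-a)^2}{(1-a^2)(1+b^2)},\qquad u=\delta+\frac{1-b^2}{1+b^2}.$$
In particular, $b=1$ gives $u=\delta=\rho$.

The time and space bounds always hold, and their constants do not depend on $n$ or $d$. If the updates are independent of the structure's random choices, each enumeration is entirely correct with probability $1-O(1/n)$.

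Hamming distance is covered by $p=1$. Since $\sigma<\min(1,2/c^p)$, part (a) improves the space, update time and delay of every high-dimensional bound above simultaneously. It also covers $1<c\le2$. For $\ell_2$, the (update, delay) exponents compare as follows.

| $c$ | Balanced bound of [1] | Theorem 1(a) | Theorem 1(b), $b=1$ |
|---|---|---|---|
| 2 | none | (0.280, 0) | (0.143, 0.143) |
| 3 | (0.889, 0.889) | (0.118, 0) | (0.059, 0.059) |
| 4 | (0.500, 0.500) | (0.065, 0) | (0.033, 0.033) |

The proof also gives dynamic approximate range reporting with the same update time as in (a) and query time $O(d\log n+n^{\sigma+\varepsilon}+k)$, where $k$ is the number of points output.

**Theorem 2 (exact joins).** For fixed $d$ and $\varepsilon>0$, exact enumeration with $O(1)$ delay is possible with amortized update time $U$ and space $O(nU)$, where:

1. $U=O(\log^{5+\varepsilon}n)$ for $\ell_2$ and $d=2$;
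2. $U=O(n^{(h-1)/(h+1)+\varepsilon})$ for $\ell_2$ and $d\ge3$, with $h=\lceil d/2\rceil$;
3. $U=\log^{O(1)}n$ for $\ell_1$ and $\ell_\infty$.

In case 2 one can instead have space $O(n^{1+\varepsilon})$, with update time and delay $O(n^{1-1/h+\varepsilon})$.

In $\mathbb R^4$, for example, update time and delay $\tilde O(n^{4/5})$ become update time $O(n^{1/3+\varepsilon})$ and constant delay, using space $O(n^{4/3+\varepsilon})$.

### 1.3 Ideas and credit

There are two main ingredients.

The first is a reduction from join enumeration to range reporting with constant overhead (Section 2). It maintains a bounded-degree reserve of answers, similar to the kernels used in dynamic matching [9]. It releases them slowly to hide query latency, as in the Cheater's Lemma [10].

The second is a *crossing filter* (Section 4). A data point is stored in part of one row of a table, and a query probes part of one column. They therefore meet at most once, while the cost is shared equally between updates and queries. We build this filter from Gaussian cap filters [4, 7, 11], and combine it with the split into clusters and a pseudorandom remainder from [4, 5]. All properties needed from these techniques are proved below.

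### 1.4 Model

We use a RAM with $\Theta(\log n)$-bit words, together with unit-cost real arithmetic, rounding, elementary functions and sampling of Gaussian and stable variables. Points are identified by integer handles, and an output is a pair of handles. Different points may have the same position. Sets of marked handles are arrays with constant-time reset, by standard lazy initialization.

As in [1], we rebuild periodically. An epoch that starts with $m$ points inserts them into an empty structure and then lasts $\lceil m/2\rceil$ updates. Sets of constant size are handled by brute force. We may therefore assume that $n$ is large and known, that the structure starts empty, and that it receives at most $n$ insertions, with handles $1,\dots,n$.

## 2. From range reporting to joins

Suppose some pairs of points are *required*, and a superset of these are *allowed*. Both relations are symmetric.

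A **$(U,Q,\Delta)$-reporter** maintains a set $P$ with amortized update time $U$. Given a query $q$, it outputs without repetition all required partners of $q$ in $P$, and only allowed partners. For every $j\ge1$, within $Q+j\Delta$ steps it has either produced $j$ outputs or halted. A query may be abandoned at any time. We assume $U,Q,\Delta\ge1$.

Different queries need not agree on pairs that are allowed but not required.

**Theorem 3.** Let $K\ge1$ be an integer. With three $(U,Q,\Delta)$-reporters and $O(nK)$ further space, one can enumerate all required pairs of $A\times B$, and only allowed pairs, without repetition. The amortized update time is $O(U+Q+K\Delta)$ and the delay is $O(\Delta+Q/K)$. Each reporter receives at most $3n$ insertions.

In particular, $K=\lceil Q/\Delta\rceil$ gives update time $O(U+Q+\Delta)$ and delay $O(\Delta)$.

*Proof.* We store a set $H\subseteq A\times B$ of allowed pairs, as a global list cross-linked with adjacency lists. Degrees refer to $H$. Each point is *open* or *closed*, and we keep a list of the closed points. The invariants are:

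- **(I1)** Open points have degree less than $4K$. Closed points have degree in $(2K,4K]$.
- **(I2)** Every required pair with two open endpoints is in $H$.

The three reporters store $B$, the open points of $A$, and the open points of $B$.

**Activation.** Let $v$ be a point of degree at most $2K$ that is not open. To *activate* it, query the open points of the opposite side until $4K$ results have appeared or the query halts. Join $v$ to each result that is not already its neighbor, stopping if $\deg v$ reaches $4K$. Close every open point whose degree has reached $4K$. Finally, make $v$ closed if $\deg v=4K$, and open otherwise.

If $v$ ends open, all results are now its neighbors. There were therefore fewer than $4K$ results, so the query halted and (I2) holds at $v$. Apart from reporter updates, an activation costs $O(Q+K\Delta)$.

**Updates.** To insert a point, activate it. To delete a point, remove it and its edges, and then activate each closed neighbor whose degree has fallen to $2K$. Both operations restore the invariants.

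A point is made closed only at degree $4K$, so it loses $2K$ edges before its next activation. A deletion causes at most $4K$ such losses in total. The number of activations is thus at most the number of insertions plus twice the number of deletions, which is at most $3n$.

Each activation causes at most one insertion into a reporter of open points. Each deletion from such a reporter is charged to the matching insertion. This proves the update bound.

**Enumeration.** We output $H$, together with the pairs outside $H$ found by these queries:

- each closed point of $A$ queries $B$;
- each closed point of $B$ queries the open points of $A$.

By (I2), every required pair is output. No pair is output twice. It remains to schedule the outputs.

By (I1), $|H|$ is at least $K$ times the number of closed points. We run one phase for each closed point $v$ and give it the next $K$ pairs of the global list $H$. The phase has a background process that marks the at most $4K$ neighbors of $v$, runs the query of $v$, and puts unmarked results in a queue.

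Divide the background work into slots of length $\tau=\Theta(\Delta+Q/K)$. After each of the first $K$ slots, output one of the $K$ stored pairs. After each later slot, output one pair from the queue. If the queue is empty and the query has halted, end the phase instead.

With a large enough constant in $\tau$, the first $K+j$ slots suffice for the marking and for $Q+(4K+j)\Delta$ query steps. By then the query has either halted or produced $4K+j$ results, of which at least $j$ are unmarked. Hence every slot except the last of a phase yields an output.

After all phases, output the rest of $H$. The delay is $O(\tau)$, and the queue uses $O(n)$ space. ∎

## 3. Constant-time distance tests

Scale so that $r=1$. We first compress each point to $O(1)$ words. The map is a rounded version of random Fourier features [13], which were used with stable distributions in [11].

**Lemma 4.** Fix $1<C<c^{p/2}$. There are a constant $R_0$, a dimension $D=O(\log n)$, a set $\Omega\subset\mathbb R^D$, and a random map $\phi:\mathbb R^d\to\Omega$ such that:

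1. $|\Omega|=n^{O(1)}$, and $\Omega$ lies in the Euclidean ball of radius $R_0$ about $0$.
2. $\phi$ is computable in time $O(d\log n)$. The distance between two points of $\Omega$ can be compared with $C$ in time $O(1)$.
3. For fixed $x,y$, with probability at least $1-n^{-4}$,
$$\|x-y\|_p\le1\Rightarrow\|\phi(x)-\phi(y)\|_2\le1,\qquad \|x-y\|_p>c\Rightarrow\|\phi(x)-\phi(y)\|_2>C.$$

*Proof.* Let $\omega\in\mathbb R^d$ have independent symmetric $p$-stable coordinates, scaled so that $\mathbb E\cos\langle\omega,z\rangle=e^{-\xi\|z\|_p^p}$. Put $F(s)=2(1-e^{-\xi s^p})$. This function is increasing, and $F(c)/F(1)\to c^p$ as $\xi\to0$. We can therefore fix constants $\xi,\zeta>0$ with
$$\sqrt{F(c)}-2\zeta>C\bigl(\sqrt{F(1)}+2\zeta\bigr).$$

For independent copies $\omega_1,\dots,\omega_m$, let
$$\psi(x)=m^{-1/2}\bigl(\cos\langle\omega_i,x\rangle,\ \sin\langle\omega_i,x\rangle\bigr)_{i\le m}.$$
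Then $\|\psi(x)-\psi(y)\|_2^2$ is an average of $m$ independent variables in $[0,4]$ with mean $F(\|x-y\|_p)$. By Hoeffding's inequality, for a suitable $m=O(\log n)$ it is within $\zeta^2$ of its mean with probability at least $1-n^{-4}$. Its square root is then within $\zeta$ of $\sqrt{F(\|x-y\|_p)}$.

Round each sine and cosine to the nearest multiple of $\zeta/2$. This moves $\psi(x)$ by less than $\zeta/2$. Divide the result by $\sqrt{F(1)}+2\zeta$ to obtain $\phi(x)$. Property 3 follows.

Each of the $2m$ coordinates takes one of $O(1)$ values, all of magnitude $O(m^{-1/2})$. Let $\Omega$ consist of all such vectors. This gives property 1.

A point of $\Omega$ is an integer vector times a common scale, encoded in $O(\log n)$ bits. Split its coordinates into $O(1)$ blocks of at most $\frac14\log_2n$ bits. A table of size $O(\sqrt n)$ gives the integer squared distance between any two blocks. This gives property 2. ∎

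Through Section 6 we work in $\Omega$ with the Euclidean norm. A pair is **near** if its distance is at most $1$, and **far** if its distance exceeds $C$. Near pairs are required, and all pairs that are not far are allowed.

**Parameters.** Fix $0<\alpha<1-C^{-2}$, $b\in(0,1]$ and $\varepsilon\in(0,1)$. Define
$$\lambda=\frac{1-b^2}{1+b^2},\qquad \kappa=\frac{b-\alpha}{\sqrt{1-\alpha^2}}.$$
Choose the following constants in order.

- Let $\gamma=\min(b/4,\varepsilon/12)$ and $\eta=\gamma^2/2$.
- Let $G\ge1$ be an integer with $R_0(1-\eta^2)^{G/2}\le(C-1)/2$.
- Let $J=\lceil2(4G+5)/\varepsilon\rceil$.
- Let $w>0$ be small enough that
$$(1+2w)^2\le(1-\alpha)(C-2w)^2,\qquad w\le\frac{\alpha\gamma}{16(R_0+1)}.\tag{1}$$

Finally, put $W=n^{1/(J(1+b^2))}$. Then $W=n^{\Omega(1)}$ and $W^{4G+5}\le n^{\varepsilon/2}$.

## 4. The crossing filter

Let $t=\sqrt{2\ln W}$ and $T=\lceil W^{1+\gamma}\rceil$. Draw independent standard Gaussian vectors $g_1,\dots,g_T$. For a unit vector $v$, define
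$$h(v)=\min\{i:\langle g_i,v\rangle\in[t,t+1]\},\qquad \Lambda(v)=\{i:\langle g_i,v\rangle\ge bt\}.$$
Let $(h',\Lambda')$ be an independent copy. Define two sets of cells in a $T\times T$ table:
$$\operatorname{Store}(v)=\{h(v)\}\times\Lambda'(v),\qquad \operatorname{Probe}(v)=\Lambda(v)\times\{h'(v)\}.$$
If the relevant minimum does not exist, the set is empty. We say that $v$ *meets* $v'$ if $\operatorname{Store}(v)\cap\operatorname{Probe}(v')\ne\emptyset$.

**Lemma 5.** For unit vectors $v,v'$:

1. Always, $|\operatorname{Store}(v)\cap\operatorname{Probe}(v')|\le1$.
2. Each of the two sets has expected size at most $L:=2W^{1+\gamma-b^2}$.
3. If $\langle v,v'\rangle\le2\gamma$, they meet with probability at most $W^{-2b^2+12\gamma}$.
4. If $\langle v,v'\rangle\ge\alpha$, they meet with probability at least $p_*$, where $p_*=1-n^{-\Omega(1)}$ if $b<\alpha$, and $p_*=W^{-2\kappa^2-o(1)}$ if $b\ge\alpha$.

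*Proof.* The only possible common cell is $(h(v),h'(v'))$, which proves part 1.

For a standard normal $Z$ and $z\ge0$, we have
$$\Pr[Z\ge z]\le e^{-z^2/2},\qquad \Pr[z\le Z\le z+1]\ge e^{-(z+1)^2/2}/\sqrt{2\pi}.$$
The first bound gives part 2. The second shows that $h(v)$ is undefined with probability at most $\exp(-W^{\gamma-o(1)})$.

The vectors meet exactly when $h(v)\in\Lambda(v')$ and $h'(v')\in\Lambda'(v)$. These events are independent and equally likely, so we analyze the first and square its probability.

Put $\beta=\langle v,v'\rangle$. Condition on $h(v)=i$ and on $z=\langle g_i,v\rangle\in[t,t+1]$. This conditioning involves only components along $v$, so $\langle g_i,v'\rangle$ is distributed as $\beta z+\sqrt{1-\beta^2}\,Z$.

If $\beta\le2\gamma$, then $\beta z\le3\gamma t$. The event then requires $Z\ge(b-3\gamma)t$, which has probability at most $W^{-(b-3\gamma)^2}\le W^{-b^2+6\gamma}$. This proves part 3.

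If $\beta=1$, the event is certain under the conditioning. If $\alpha\le\beta<1$, it is implied by $Z\ge t(b-\beta)/\sqrt{1-\beta^2}$. The derivative of $(b-\beta)/\sqrt{1-\beta^2}$ in $\beta$ is $(b\beta-1)/(1-\beta^2)^{3/2}\le0$, so $Z\ge\kappa t$ suffices. This has probability at least $1-W^{-\kappa^2}$ when $\kappa<0$, and at least $W^{-\kappa^2-o(1)}$ when $\kappa\ge0$. This proves part 4. ∎

## 5. A search tree without duplicates

Fix a set $P$ of at most $n$ points with positions in $\Omega$.

### 5.1 Construction

A node is a tuple $(S,o,R,j)$. The nonempty set $S\subseteq P$ lies in the ball with center $o$ and radius $R$, and $j$ counts the filter steps above the node. The root is $(P,0,R_0,0)$.

A node is a **leaf** if $j=J$ or $R\le(C-1)/2$. A leaf stores $S$ as a doubly linked list.

At any other node, let $\hat x=(x-o)/\|x-o\|$, using a fixed unit vector when $x=o$. Let $s(x)$ be the least positive multiple of $w$ that is at least $\|x-o\|$. Partition $S$ into *shells* according to $s(x)$. For points within distance $R+1$ of $o$, the function $s$ takes at most $M=\lceil(R_0+1)/w\rceil=O(1)$ values.

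Process each shell, of radius $s$ say, in two steps.

**Step 1: remove clusters.** Call $x$ and $z$ *correlated* if $\langle\hat x,\hat z\rangle\ge\eta$. Work in rounds.

In a round, let $Y$ be the remaining points of the shell. Sample $\lceil W^3\rceil$ pivots independently and uniformly from $Y$. Remove each point correlated with some pivot, and assign it to the first such pivot. Stop if no points remain or at least $|Y|/2$ remain. There are at most $1+\log_2n$ rounds.

The points assigned to a pivot $z$, if any, form a *cluster child* with center $o+\eta R\hat z$, radius $R\sqrt{1-\eta^2}$, and the same $j$. This ball contains them. Indeed, with $\ell=\|x-o\|\in[0,R]$,
$$\|x-o-\eta R\hat z\|^2\le\ell^2-2\eta^2R\ell+\eta^2R^2\le(1-\eta^2)R^2,$$
where the last step uses convexity in $\ell$ and $\eta^2\le1/2$.

**Step 2: filter the remainder.** Let $X$ be what remains of the shell. For each of the $M$ values $s'$ that satisfies $|s-s'|\le1+2w$, define
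$$\theta=\frac{(C-2w)^2-(s-s')^2}{2ss'},\qquad \mu=\min(1,1/\theta),\qquad x^*=\bigl(\sqrt\mu\,\hat x,\sqrt{1-\mu}\bigr).$$
By (1), the numerator of $\theta$ is at least $\alpha(C-2w)^2\ge\alpha$. So $\theta>0$, and $x^*$ is a unit vector.

Draw a fresh crossing filter for the pair $(s,s')$, and put each $x\in X$ into the cells of $\operatorname{Store}(x^*)$. Each nonempty cell becomes a *filter child*, with the same ball and with counter $j+1$.

**Queries.** A query $q$ starts at the root. It *enters* a node that it reaches if $\|q-o\|\le R+1$. From an entered internal node it reaches all cluster children. For each shell $s$, it also reaches the children in $\operatorname{Probe}(q^*)$ of the filter for $(s,s(q))$, if that filter exists.

The **overhead** of $q$ is the time of this traversal plus the number of entries in entered leaves that are far from $q$.

### 5.2 Analysis

Call a remainder $X$ *spread* if, for every unit vector $v$, at most $W^{-2}|X|$ of its points satisfy $\langle\hat x,v\rangle>\gamma$.

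**Lemma 6.** With probability $1-\exp(-n^{\Omega(1)})$, every remainder in the tree is spread.

*Proof.* A point correlated with at least $\eta W^{-2}|Y|/2$ points of $Y$ survives a round with probability at most $e^{-\eta W/2}$. The tree has depth at most $G+J$ and polynomial degree, so it always has $n^{O(1)}$ nodes. By a union bound, with the stated probability no such point survives any round.

A nonempty remainder has $|X|\ge|Y|/2$ in its last round. So each of its points is correlated with fewer than $\eta W^{-2}|X|$ points of $X$, counting itself.

Let $V=\{x\in X:\langle\hat x,v\rangle>\gamma\}$ be nonempty. Then
$$\sum_{x,z\in V}\langle\hat x,\hat z\rangle=\Bigl\|\sum_{x\in V}\hat x\Bigr\|^2\ge\gamma^2|V|^2=2\eta|V|^2.$$
Some $x\in V$ therefore has $\sum_{z\in V}\langle\hat x,\hat z\rangle\ge2\eta|V|$. Points not correlated with $x$ contribute at most $\eta|V|$ to this sum, and each other point contributes at most $1$. So $x$ is correlated with at least $\eta|V|$ points, which gives $|V|<W^{-2}|X|$. ∎

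Write $\operatorname{far}(S)$ for the number of points of $S$ that are far from $q$.

**Lemma 7.** Suppose $q$ enters an internal node. Let $X$ be the remainder of shell $s$, and let $s'=s(q)$.

1. If $x\in X$ is near $q$, then the filter for $(s,s')$ exists and $\langle x^*,q^*\rangle\ge\alpha$.
2. If this filter exists and $X$ is spread, then at most $2W^{-2}\operatorname{far}(X)$ far points $x\in X$ have $\langle x^*,q^*\rangle>2\gamma$.

*Proof.* Put $\tilde x=o+s\hat x$ and $\tilde q=o+s'\hat q$. Each point moves by at most $w$, so $\|\tilde x-\tilde q\|$ is within $2w$ of $\|x-q\|$. Also,
$$\|\tilde x-\tilde q\|^2=(s-s')^2+2ss'\bigl(1-\langle\hat x,\hat q\rangle\bigr),\tag{2}$$
and, whenever the filter exists,
$$1-\langle x^*,q^*\rangle=\mu\bigl(1-\langle\hat x,\hat q\rangle\bigr).\tag{3}$$

*Part 1.* If $x$ is near, then $|s-s'|\le\|\tilde x-\tilde q\|\le1+2w$, so the filter exists. By (2) and (1),
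$$1-\langle\hat x,\hat q\rangle\le\frac{(1+2w)^2-(s-s')^2}{2ss'}\le(1-\alpha)\theta.$$
Now apply (3) and $\mu\theta\le1$.

*Part 2.* We may assume that some far point $x_0\in X$ has $\langle x_0^*,q^*\rangle>2\gamma$. Since $x_0$ is far, (2) gives $1-\langle\hat x_0,\hat q\rangle>\theta$. If $\theta\ge1$, then (3) would give $\langle x_0^*,q^*\rangle<0$. Hence $\theta<1$. It follows that $\mu=1$, that $\langle\hat x_0,\hat q\rangle>2\gamma$, and that $2ss'>\alpha$.

Take any $x\in X$ with $\langle\hat x,\hat q\rangle\le\gamma$. By (2),
$$\|\tilde x-\tilde q\|^2-\|\tilde x_0-\tilde q\|^2\ge\alpha\gamma.$$
Both distances are at most $s+s'\le2(R_0+1)$. They therefore differ by at least $\alpha\gamma/(4(R_0+1))\ge4w$. Thus $\|x-q\|\ge\|x_0-q\|>C$, so $x$ is far.

Since $X$ is spread, this gives $\operatorname{far}(X)\ge(1-W^{-2})|X|\ge|X|/2$. The points to be counted have $\langle\hat x,\hat q\rangle>\gamma$, so there are at most $W^{-2}|X|\le2W^{-2}\operatorname{far}(X)$ of them. ∎

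**Lemma 8.** For every fixed $q\in\Omega$:

1. Each point of $P$ lies in at most one entered leaf.
2. Each point near $q$ lies in an entered leaf with probability at least $p_*^J$.
3. The expected construction time is $O(|P|\,n^{\lambda+\varepsilon})$.
4. The expected overhead of $q$ is $O(n^{\lambda+\varepsilon})$.

*Proof.* **Part 1.** At an internal node, a point belongs either to one cluster or to one remainder. In the second case, $q$ uses at most one filter of that remainder. By Lemma 5(1), at most one reached child contains the point. Now use induction on depth.

**Part 2.** A reached node that contains a near point is entered, by the triangle inequality. A cluster step always keeps the point in a reached child. A filter step does so with conditional probability at least $p_*$, by Lemmas 7(1) and 5(4). There are at most $J$ filter steps.

**Part 3 and the traversal time.** A node has $O(W^3\log n)\le W^4$ cluster children. Conditional on all choices made before its filters are drawn, $q$ reaches at most $ML$ of its filter children in expectation.

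Label each path from the root by its sequence of cluster and filter steps. There are $O(1)$ possible labels, each with at most $G$ cluster steps and $J$ filter steps. The expected number of reached nodes is therefore
$$O\bigl(W^{4G}(ML)^J\bigr)=O(W^{4G}n^{\lambda+\gamma}).$$
The same argument bounds the expected number of nodes containing a fixed data point.

The work at a node is $O(W^5)$ for a query, and $O(W^5)$ per stored point for construction. This covers the pivot comparisons, the Gaussian vectors, and the at most $M^2$ tables of size $T^2$. Both bounds follow from $W^{4G+5}n^{\lambda+\gamma}\le n^{\lambda+\varepsilon}$.

**Far entries.** Put $f=3W^{-2b^2+12\gamma}$. For a spread remainder $X$, Lemmas 5(1), 5(3) and 7(2) bound the expected total number of far points in its reached filter children by
$$\bigl(W^{-2b^2+12\gamma}+2W^{-2}\bigr)\operatorname{far}(X)\le f\cdot\operatorname{far}(X).$$

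For now, ignore the filter children of remainders that are not spread. We claim that the expected number of far entries in entered leaves below an entered node $(S,o,R,j)$ is at most $f^{J-j}\operatorname{far}(S)$.

This is immediate for a leaf with $j=J$. An entered leaf with $R\le(C-1)/2$ has no far points, because all its points are within $2R+1\le C$ of $q$. At an internal node, the clusters and remainders partition $S$, so the claim follows by induction and the preceding display.

At the root, the claim gives $nf^J=O(n^{\lambda+12\gamma})=O(n^{\lambda+\varepsilon})$. The ignored subtrees add $o(1)$ to the expectation, by Lemma 6 and the polynomial bound on the size of the tree. ∎

## 6. Proof of Theorem 1

Set
$$N=\begin{cases}1&\text{if }b<\alpha,\\[2pt] \bigl\lceil n^{2\kappa^2/(1+b^2)+\varepsilon}\bigr\rceil&\text{if }b\ge\alpha,\end{cases}\qquad Q_0=Nn^{\lambda+2\varepsilon}.$$

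**Proposition 9.** On $\Omega$ there is a reporter with $U,Q=O(Q_0\log n)$, $\Delta=O(N)$ and space $O(nQ_0)$, for up to $3n$ insertions and up to $n$ points at a time. Its resource bounds always hold, and it never outputs a far or repeated point. With probability $1-O(n^{-3})$, no completed query misses a near point, even if the operations are chosen adaptively.

The adaptive guarantee is needed because the operations in Theorem 3 depend on the reporters' earlier answers.

*Proof.* **A static set.** A *forest* consists of $N$ independent trees on $P$. Abort and discard a forest if its construction exceeds $|P|Q_0$ steps.

Call a forest *good* for a near pair $(x,q)\in P\times\Omega$ if:

- it is not discarded;
- the total overhead of $q$ in its trees is at most $Q_0$;
- $x$ lies in a leaf entered by $q$.

By Lemma 8 and Markov's inequality, each of the first two conditions fails with probability $O(n^{-\varepsilon})$. The third fails with probability at most $(1-p_*^J)^N$. For $b<\alpha$, this is $n^{-\Omega(1)}$ because $J$ is constant. For $b\ge\alpha$, we have $p_*^J=n^{-2\kappa^2/(1+b^2)-o(1)}$, so it is at most $\exp(-n^{\varepsilon-o(1)})$.

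Thus a forest fails to be good with probability at most $n^{-\nu}$, for some constant $\nu>0$. There are only $n^{O(1)}$ pairs in $P\times\Omega$. A sufficiently large **constant** number of independent forests therefore contains a good forest for every near pair simultaneously, with probability at least $1-n^{-4}$.

To answer a query, traverse the forests in turn and scan the entered leaves. Abandon a forest as soon as its overhead exceeds $Q_0$. Test each scanned point in constant time by Lemma 4. Output and mark it if it is neither far nor already marked. Every near point is found in a forest that is good for it.

By Lemma 8(1), each point is scanned $O(N)$ times. Every scanned point that is not far is output at its first occurrence. The time until the $j$th output, or until halting if that comes first, is therefore $O(Q_0+jN)$.

**Deletions.** Each point keeps pointers to its leaf entries. To delete it, unlink these entries and charge the work to their construction. Deletions cannot increase any overhead, so good forests remain good for the surviving points.

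**Insertions.** Use the logarithmic method [8]. Group the insertions into blocks whose sizes are distinct powers of two, merging as in a binary counter. When a block is formed, build the static structure on its surviving points with fresh randomness.

Each insertion takes part in $O(\log n)$ constructions. A query runs through $O(\log n)$ structures on disjoint sets. This multiplies $Q_0$ by $O(\log n)$ and leaves $\Delta=O(N)$.

Conditional on the history, each construction fails with probability at most $n^{-4}$. A successful construction is correct for all queries after any deletions. A union bound over at most $3n$ constructions finishes the proof. ∎

*Proof of Theorem 1.* Given $0<\alpha<a$, choose $C$ with $(1-\alpha)^{-1/2}<C<c^{p/2}$. Apply the map of Lemma 4 to each inserted point. Since the input is independent of this map, its guarantee holds for all input pairs with probability at least $1-n^{-2}$.

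Apply Theorem 3 to the images, using the reporters of Proposition 9 and $K=\lceil Q/\Delta\rceil$. This gives
$$\text{delay }O(N),\qquad\text{update time }O(d\log n+Q_0\log n),\qquad\text{space }O(dn+nQ_0\log n).$$
The resource analysis in Theorem 3 does not use completeness of the reporters, so these bounds always hold. With probability $1-O(n^{-2})$, all enumerations in the epoch are correct.

For (a), take $b<\alpha<a$ with $b$ sufficiently close to $a$. Then $N=1$, and $\lambda$ is arbitrarily close to $\sigma$.

For (b), keep the given $b\ge a$ and take $\alpha$ sufficiently close to $a$. Then $2\kappa^2/(1+b^2)$ is arbitrarily close to $\delta$, and $u=\delta+\lambda$.

Rescaling $\varepsilon$ gives the stated bounds. ∎

## 7. Proof of Theorem 2

Here the required and allowed pairs are both exactly the pairs at distance at most $r$. It suffices to construct reporters for Theorem 3. A bound on total query time does not by itself bound the time to the $j$th output, so we use the following observation.

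**Doubling.** Suppose that for every $m\ge m_0$ we can find, in time $O(m)$, either at least $m$ points in the query range or all of them, and we know which. Run this for $m=m_0,2m_0,4m_0,\dots$ until all points are found, outputting only new points. This gives a reporter with $Q=O(m_0)$ and $\Delta=O(1)$.

**Case 1: the Euclidean plane.** De Berg and Staals [12] maintain planar points in $O(n\log n)$ space with $O(\log^{5+\varepsilon}n)$ amortized update time. Their structure finds the $m$ nearest neighbors of a query in $O(\log^2n+m)$ worst-case time.

Keep those neighbors that lie within distance $r$. If fewer than $m$ remain, they are all the points in range. Doubling applies with $m_0=\lceil\log^2n\rceil$, and Theorem 3 with $K=m_0$ proves the claim.

**Case 2: $\ell_2$ with $d\ge3$.** The lifting $x\mapsto(x,\|x\|^2)$ turns balls into halfspaces in $\mathbb R^{d+1}$. Note that $h=\lfloor(d+1)/2\rfloor$.

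For fixed $0\le\beta\le h-1$, Agarwal and Matoušek [2] give a dynamic halfspace reporting structure in this dimension. It has space $O(n^{1+\beta+\varepsilon})$ and amortized update time $O(n^{\beta+\varepsilon})$. It reports $k$ points in at most $c_0(Q_1+k)$ steps, where $c_0$ is a constant and $Q_1=n^{1-(1+\beta)/h}\log n$.

Place the handles at the leaves of a tree of degree $\Phi=\lceil n^\varepsilon\rceil$ and constant height. At each node, keep this structure on the present points below it. Space and update time grow by a constant factor.

Given $m\ge m_0:=\lceil\Phi Q_1\rceil$, start at the root and query its children in order, each with time limit $c_0(Q_1+m)$. Stop once $m$ points have been collected or all children are finished. If a query exceeds its limit, that child contains more than $m$ points in range. In that case, discard the collected points and recurse into that child alone.

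At each level, all queries except the last return fewer than $m$ points in total. A level therefore costs $O(\Phi Q_1+m)=O(m)$. Leaves never exceed the limit. The procedure thus returns at least $m$ points or all of them in time $O(m)$.

Doubling gives a reporter with $Q=O(\Phi Q_1)$ and $\Delta=O(1)$. For constant delay, apply Theorem 3 with $\beta=(h-1)/(h+1)$ and $K=\lceil Q\rceil$. For space $O(n^{1+\varepsilon})$, use $\beta=0$ and $K=1$. Rescale $\varepsilon$ in both cases.

**Case 3: $\ell_\infty$ and $\ell_1$.** A dynamic range tree has near-linear space and polylogarithmic amortized update time. In polylogarithmic time it splits the points in a query box into disjoint canonical subsets. Each subset can be listed with constant delay along threaded leaves (see [1, §2.1]). This is an $\ell_\infty$ reporter with polylogarithmic $U$ and $Q$, and with $\Delta=O(1)$.

The isometry $x\mapsto(\langle e,x\rangle)_{e\in\{\pm1\}^d}$ reduces $\ell_1^d$ to $\ell_\infty^{2^d}$. Theorem 3 with $K=\lceil Q\rceil$ finishes the proof. ∎

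## 8. Limitations

The update bounds are amortized, as are the corresponding bounds in [1]. The constants in Theorem 1 depend on $c$, $p$ and $\varepsilon$ and are large. The updates must be independent of the embedding in Lemma 4.

A join structure answers a near-neighbor query by inserting the query into an otherwise empty $B$ [1]. Lowering both the update and delay exponents below $\rho$ would therefore improve the balanced near-neighbor exponent of [4, 5], amortized over queries. I do not claim that $\sigma$ is optimal. Whether constant delay is possible with update exponent $\rho$ remains open.
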